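\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\Vol}{{\rm Vol}_F}
\newcommand{\AVR}{{\sf AVR}_F}
\newcommand{\BPV}{{\rm(\textbf{BPV})}}

\begin{document}

\title[The BPV inequality beyond Berwald spaces]
{The Brezis-Poincar\'e-V\'azquez inequality beyond Berwald spaces:\\ rigidity and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krist\'aly and Szak\'al characterized Minkowski spaces, among complete reversible Berwald spaces with nonnegative Ricci curvature, by the Brezis-Poincar\'e-V\'azquez (BPV) inequality. We ask whether the Berwald hypothesis is needed. For reversible surfaces it is not: a complete reversible Finsler surface with nonnegative $2$-Ricci curvature supports the BPV inequality if and only if it is a Minkowski plane. Without reversibility it is needed in every dimension: we construct complete non-Minkowskian metrics on $\R^n$ with zero flag and $S$-curvatures which support the inequality. We also show that, for $n\geq3$ and asymptotic volume ratio $\theta$, the optimal order of the Hardy term is $\theta^{1/(n-1)}$, improving the known order $\theta^{2/n}$. The rigidity question for reversible metrics in dimension $n\geq 3$ remains open.
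\end{abstract}

\maketitle

\section{Introduction}

Brezis and V\'azquez \cite{BV} discovered that on a bounded Euclidean domain the sharp Hardy inequality admits an $L^2$ remainder. Krist\'aly and Szak\'al \cite{KS} joined this estimate to the sharp Poincar\'e inequality by a one-parameter family, and studied the family on Finsler manifolds. Let $(M,F)$ be an $n$-dimensional Finsler manifold, $n\geq2$, and $\alpha\in[0,\frac{n-2}2]$. For a bounded open set $\Omega\subset M$ and $x_0\in\Omega$, their \textit{Brezis-Poincar\'e-V\'azquez inequality} states that, for all $u\in C_0^\infty(\Omega)$,
$$\int_\Omega F_*(x,Du)^2\dd V_F\geq\Big[\frac{(n-2)^2}4-\alpha^2\Big]\int_\Omega\frac{u^2}{d_F(x_0,x)^2}\dd V_F+S_\alpha(\Omega)\int_\Omega u^2\dd V_F.\eqno{(\textbf{BPV})}$$
Here $S_\alpha(\Omega)=j_\alpha^2(\omega_n/\Vol(\Omega))^{2/n}$, $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$, and $\omega_n$ is the volume of the Euclidean unit ball. The geometric notions are recalled in Section \ref{s2}. We say that $(M,F)$ \textit{supports} \BPV\ if this holds for all such $\Omega$ and $x_0$.

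For complete reversible manifolds with nonnegative $n$-Ricci curvature, it is shown in \cite{KS} that \BPV\ forces the flag curvature to vanish, provided that $\alpha>0$ or $n=2$. If in addition $(M,F)$ is a \textit{Berwald space}, then it must be a Minkowski space. Krist\'aly, Mester and Mezei \cite{KMM} later proved a version of \BPV\ involving the asymptotic volume ratio $\AVR$, and Krist\'aly \cite{K} recently treated sharp Sobolev inequalities on irreversible manifolds. In \cite{K}, too, the step from vanishing curvature to a Minkowski space is taken under the Berwald hypothesis.

Our starting point is the following statement. Apart from the endpoint $\alpha=0$ and the absence of reversibility, it is essentially contained in \cite{KS,KMM}.

\begin{proposition}\label{P}
Let $(M,F)$ be a complete, not necessarily reversible, $n$-dimensional Finsler manifold with nonnegative $n$-Ricci curvature, and let $\alpha\in[0,\frac{n-2}2]$. The following are equivalent$:$
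\begin{itemize}
\item[(i)] $(M,F)$ supports \BPV$;$
\item[(ii)] $\AVR=1;$
\item[(iii)] $M$ is simply connected and its flag curvature vanishes.
\end{itemize}
\end{proposition}

It is natural to ask whether these conditions single out the Minkowski spaces. Vanishing flag curvature is a weak condition in Finsler geometry. Akbar-Zadeh's theorem \cite{AZ} yields a locally Minkowski metric only when the Cartan tensor and its vertical derivative are bounded, while Shen's theorem \cite{Sh3} on complete reversible metrics assumes projective flatness. Our first main result needs no assumption of this kind.

\begin{theorem}\label{T1}
Let $(M,F)$ be a complete reversible Finsler surface with nonnegative $2$-Ricci curvature. Then $(M,F)$ supports \BPV\ if and only if it is isometric to a Minkowski plane. Moreover, every complete reversible Finsler surface with zero flag and $S$-curvatures is locally Minkowski.
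\end{theorem}

For $n=2$ this removes from \cite[Theorem 1.3]{KS} both the Berwald hypothesis and the positivity of the uniformity constant. By Proposition \ref{P}, it also identifies the equality case of the Bishop-Gromov inequality $\AVR\le1$ on reversible surfaces. For the proof, we view the points of $M$ as the solutions of a Newton equation $\psi''+f(s,\psi)=0$, and we prove a Liouville theorem which forces $f$ to be linear.

Our second main result shows that without reversibility the answer is negative in every dimension, even for metrics uniformly close to the Euclidean one. Fix a nonzero skew-symmetric $n\times n$ matrix $A$ of operator norm at most $1$ and a number $\varepsilon\in(0,\frac12)$. Define $F$ on $T\R^n$ by
\begin{equation}\label{F}
F\big(x,\,v+\varepsilon\varrho(x,v)Ax\big)=|v|,\qquad\text{where}\quad
\varrho(x,v)=\frac{\sqrt{(1+|x|^2)|v|^2-\langle x,v\rangle^2}}{1+|x|^2}.
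\end{equation}

\begin{theorem}\label{T2}
For every $n\geq2$, formula \eqref{F} defines a complete Finsler metric on $\R^n$ with the following properties$:$
\begin{itemize}
\item[(i)] its canonical measure is the Lebesgue measure, and its fundamental tensor converges uniformly to the Euclidean one as $\varepsilon\to0;$
\item[(ii)] its flag and $S$-curvatures vanish, and it supports \BPV\ for every $\alpha\in[0,\frac{n-2}2];$
\item[(iii)] it is not Berwald, hence not isometric to a Minkowski space.
\end{itemize}
\end{theorem}

The closest earlier examples known to us are Shen's metrics with zero flag and $S$-curvatures \cite{Sh2}, which are incomplete, and Berwald's projectively flat metric, which is only forward complete and violates the Hardy inequality, see Li and Zhao \cite{LZ}. The geodesics of \eqref{F} are reparametrized geodesics of a Katok metric \cite{Ka} on a hemisphere.

Finally, we consider the case $\AVR<1$. For $n\geq3$, the Hardy inequality is proved in \cite[Theorem 1.3]{KMM} with the constant $\frac{(n-2)^2}4\AVR^{2/n}$, whose sharpness is stated there as expected but open. Since $\frac1{n-1}<\frac2n$, the next result shows that this constant is never sharp when $\AVR$ is small.

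\begin{theorem}\label{T3}
For every $n\geq3$ there is $c_n>0$ with the following property. Let $(M,F)$ be a complete reversible $n$-dimensional Finsler manifold with nonnegative $n$-Ricci curvature and $\theta=\AVR>0$. Put $\mu_*=c_n\theta^{1/(n-1)}$. Then for every $\mu\in[0,\mu_*]$, every bounded open set $\Omega\ni x_0$ and every $u\in C_0^\infty(\Omega)$,
$$\int_\Omega F_*(x,Du)^2\dd V_F\geq\mu\int_\Omega\frac{u^2}{d_F(x_0,x)^2}\dd V_F+\Big(1-\frac\mu{\mu_*}\Big)\theta^{\frac2n}S_{\frac{n-2}2}(\Omega)\int_\Omega u^2\dd V_F.$$
The exponent $\frac1{n-1}$ cannot be lowered, even for Riemannian manifolds.
\end{theorem}

Two questions are not settled here. We do not know whether Theorem \ref{T1} extends to reversible manifolds of dimension $n\geq3$, and we do not determine the best value of $c_n$.

Section \ref{s2} collects the background material, and Section \ref{s3} contains the proof of Proposition \ref{P}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively.

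\section{Preliminaries on Finsler manifolds}\label{s2}

We refer to \cite{BCS,O,Sh1} for the standard facts below. Manifolds are connected and have no boundary. A Finsler metric $F$ is positively homogeneous and smooth off the zero section, and the fundamental tensor $g_{ij}=\mathcal L_{y^iy^j}$ of $\mathcal L=F^2/2$ is positive definite. The metric is \textit{reversible} if it equals its reverse $\overleftarrow F(x,y)=F(x,-y)$. \textit{Complete} means forward and backward complete. We write $F_*$ for the dual norm, $d_F$ for the distance, and $B_x(r)=\{z:d_F(x,z)<r\}$. One has $F_*(Dd_F(x_0,\cdot))=1$ a.e.

Geodesics solve $\ddot c+2G(c,\dot c)=0$, where
\begin{equation}\label{spray}
2g_{jl}G^j=y^k\mathcal L_{x^ky^l}-\mathcal L_{x^l}.
\end{equation}
For any spray $G$ (that is, $G$ is positively $2$-homogeneous in $y$), put $N^i_j=G^i_{y^j}$ and $\mathcal D=\frac{\dd}{\dd t}+N$. The variation fields of its solutions satisfy the Jacobi equation
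\begin{equation}\label{jac}
\mathcal D^2Y+RY=0,
\end{equation}
where $R$ is the Riemann curvature of the spray. For the spray \eqref{spray}, the flag curvature vanishes exactly when $R=0$.

The canonical (Busemann-Hausdorff) measure $\dd V_F=\sigma_F\dd x$ gives volume $\omega_n$ to each tangent unit ball. The \textit{$S$-curvature} is the derivative along geodesics of the distortion $\tau=\log(\sqrt{\det g}/\sigma_F)$; it equals ${\rm tr}\,N-y^i\partial_i\log\sigma_F$. The $n$-Ricci curvature is nonnegative if and only if ${\rm Ric}\geq0$ and $S\equiv0$. In the rest of this section, $(M,F)$ is complete and satisfies this condition. Then so does $\overleftarrow F$.

In polar coordinates around $x$ we have $\dd V_F=\hat\sigma(t,y)\,\dd t\,\dd\nu(y)$, where $\nu$ is a measure of mass $n\omega_n$ on the unit sphere of $T_xM$, and $\hat\sigma=0$ beyond the cut point. The Bishop-Gromov principle states that
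\begin{equation}\label{BG}
t\mapsto\hat\sigma(t,y)/t^{n-1}\ \text{ is non-increasing and tends to $1$ as $t\to0$.}
\end{equation}
Hence $\Vol(B_x(r))\le\omega_nr^n$, and $\AVR=\lim_{r\to\infty}\Vol(B_x(r))/(\omega_nr^n)$ exists and does not depend on $x$. If $\AVR=1$, then $\hat\sigma=t^{n-1}$ for every $x$. So there are no cut points, $\exp_x$ is a homeomorphism, and equality in the Riccati comparison gives $R=0$. Conversely, if $M$ is simply connected and $R=0$, then $\hat\sigma=t^{n-1}$ by the Cartan-Hadamard theorem and \eqref{jac}.

The forward Minkowski content of a compact set $E$ satisfies the isoperimetric inequality
$${\rm Per}^+(E)\geq n(\omega_n\AVR)^{1/n}\Vol(E)^{1-1/n},$$
see Balogh and Krist\'aly \cite{BK} and Manini \cite{Ma}. No bound on the reversibility is needed. Indeed, the $t$-intermediate points from $E$ to $B_x(r)$ lie within forward distance $t(r+O(1))$ of $E$, so it suffices to apply Ohta's Brunn-Minkowski inequality \cite{O} and let $t\to0$, then $r\to\infty$. By the co-area formula (see \cite{KMM,K}), every compactly supported Lipschitz function $v\geq0$ satisfies
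\begin{align}
\int_MF_*(-Dv)\,\dd V_F&\geq n(\omega_n\AVR)^{1/n}\|v\|_{L^{n/(n-1)}},\label{sob}\\
\int_MF_*(-Dv)^2\dd V_F&\geq\AVR^{2/n}\int_{\R^n}|\nabla v^\star|^2\dd x,\label{PS}
\end{align}
where $v^\star$ is the radially decreasing function on $\R^n$ equimeasurable with $v$. Moreover, the bound $\Vol(B_{x_0}(r))\le\omega_nr^n$ and the layer cake formula give
\begin{equation}\label{HL}
\int_M\frac{v^2}{d_F(x_0,x)^2}\dd V_F\le\int_{\R^n}\frac{(v^\star)^2}{|x|^2}\dd x.
\end{equation}

\section{Proof of Proposition \ref{P}}\label{s3}

The equivalence of (ii) and (iii) was recalled in Section \ref{s2}.

``(iii)$\Rightarrow$(i)'' Condition (iii) also holds for $\overleftarrow F$, so \eqref{PS} holds with constant $1$ for both metrics. Let $u_\pm=\max(\pm u,0)$. Then
$$\int F_*(Du)^2\dd V_F=\int F_*(Du_+)^2\dd V_F+\int F_*(-Du_-)^2\dd V_F\geq\int_{\R^n}\big(|\nabla u_+^\star|^2+|\nabla u_-^\star|^2\big)\dd x.$$
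On the Euclidean ball of volume $\Vol(\Omega)$, \BPV\ holds for all $\alpha\in[0,\frac{n-2}2]$, see \cite[Theorem 1.1]{KS}. Apply it to $u_\pm^\star$ and use \eqref{HL}.

``(i)$\Rightarrow$(ii)'' By \eqref{BG}, the image of $\dd V_F$ under $d_F(x_0,\cdot)$ is $n\omega_na(\rho)\rho^{n-1}\dd\rho$, where $a$ is non-increasing and $a(0^+)=1$. Fix $r>0$ and put
$$h(\rho)=\rho^{1-\frac n2}J_\alpha\Big(\frac{j_\alpha\rho}r\Big),\qquad W(\rho)=\Big[\frac{(n-2)^2}4-\alpha^2\Big]\frac1{\rho^2}+\frac{j_\alpha^2}{r^2}.$$
Bessel's equation gives $(\rho^{n-1}h')'=-W\rho^{n-1}h$, and $\rho^{n-1}h'\to0$ as $\rho\to0$. Thus $h'<0$ and $\Phi:=\rho^{n-1}hh'<0$ on $(0,r)$.

For small $\delta>0$, let $\zeta$ be $0$ on $(0,\delta^2]$, equal to $1$ on $[\delta,r]$, and affine in $\log\rho$ in between. By approximation, $u=-(\zeta h)(d_F(x_0,\cdot))$ is admissible in \BPV\ on $B_{x_0}(r)$. Where $(\zeta h)'\le0$ we have $F_*(Du)=|(\zeta h)'|$. Elsewhere $F_*(Du)\le C\zeta'h$, where $C$ bounds the reversibility of $F$ on the ball. Furthermore, $S_\alpha(B_{x_0}(r))\geq j_\alpha^2/r^2$ and
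$$\big[((\zeta h)')^2-W\zeta^2h^2\big]\rho^{n-1}=(\zeta')^2h^2\rho^{n-1}+(\zeta^2\Phi)'.$$
Since $h^2\rho^{n-1}\le\rho$, inequality \BPV\ and an integration by parts yield
$$\int_{(0,r)}\zeta^2|\Phi|\,|\dd a|\le(1+C^2)\int_0^r(\zeta')^2\rho\,\dd\rho=\frac{1+C^2}{\log(1/\delta)}.$$
Letting $\delta\to0$ we get $a\equiv1$ on $(0,r)$. As $r$ is arbitrary, $\AVR=1$. \hfill$\square$

\section{Proof of Theorem \ref{T1}}\label{s4}

We begin with a Liouville theorem for Newton equations. Step 3 below is an energy argument in the tradition of Mukhometov \cite{Mu}. Related rigidity results are those of Bialy and Polterovich \cite{BP} for Newton equations, of LeBrun and Mason \cite{LM} for Zoll structures on $\R P^2$, and of \'Alvarez Paiva \cite{AP} for geodesically reversible metrics.

\begin{proposition}\label{newton}
Let $f\in C^\infty(\R^2)$ satisfy $f(s,0)=0$ and $Q:=\partial_\psi f>0$. Assume that
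\begin{itemize}
\item[(a)] every solution of $\psi''+f(s,\psi)=0$ is defined on $\R$ and satisfies $\psi(s+\pi)=-\psi(s);$
\item[(b)] along every solution $\psi$, consecutive zeros of each nonzero solution of
\begin{equation}\label{hill}
\phi''+Q(s,\psi(s))\phi=0
\end{equation}
are at distance $\pi$.
\end{itemize}
Then $f$ is linear in $\psi$.
\end{proposition}

{\it Proof.} \underline{Step 1}: \textit{bounds for \eqref{hill} that do not depend on the solution $\psi$.} By (a), the solutions of \eqref{hill} also change sign under the shift by $\pi$. By (b), the form $\int((\zeta')^2-Q\zeta^2)\dd s$ is nonnegative on $H^1_0(I)$ for every interval $I$ of length $\pi$. Test it with the trapezoidal function equal to $1$ on the middle half of $I$. This shows that the integral of $Q$ over any interval of length $\pi/2$ is at most $8/\pi$, so $\int_0^\pi Q\,\dd s<6$. By Gronwall's lemma, there is an absolute constant $C_0$ such that every solution of \eqref{hill} satisfies
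\begin{equation}\label{gron}
\max_{[0,\pi]}|\phi|\le C_0\big(\phi(0)^2+\phi'(0)^2\big)^{1/2}.
\end{equation}

Let $k$ solve \eqref{hill} with $k(0)=0$ and $k'(0)=1$. It is positive and concave on $(0,\pi)$, with $k(\pi)=0$ and $k'(\pi)=-1$. Concavity gives $k\le s$ and $-\frac1{\pi-s}\le\frac{k'}k\le\frac1s$. Moreover, $k'(s)=1-\int_0^sQk\geq1-6s$. Treating $s\le\frac16$ and $s\geq\frac16$ separately, we obtain $|\frac{k'}k-\frac1s|\le7$ on $(0,\frac\pi2]$. The symmetric estimate holds on $[\frac\pi2,\pi)$. Therefore
\begin{equation}\label{cot}
\Big|\frac{k'}k-\cot s\Big|\le8,\quad\text{and, by integration,}\quad k\geq e^{-8\pi}\sin s\quad\text{on }(0,\pi).
\end{equation}

\underline{Step 2}: \textit{a bounded function with zero integral along all solutions.} Consider the solutions with $\psi(0)=0$; by (a), these are exactly the solutions with $\psi(\pi)=0$. For $0<s<\pi$, the map $\psi'(0)\mapsto\psi(s)$ has derivative $k(s)$, so it is a diffeomorphism of $\R$ by \eqref{cot}. These solutions therefore foliate $(0,\pi)\times\R$. Their slope $p_0(s,\psi)$ satisfies
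\begin{equation}\label{burg}
\partial_sp_0+p_0\,\partial_\psi p_0=-f,\qquad p_0(s,0)=0,\qquad\partial_\psi p_0=k'/k,
\end{equation}
where $k$ is taken along the leaf through $(s,\psi)$. Put
$$\eta(s,\psi)=\cot s-\partial_\psi p_0(s,\psi).$$
By \eqref{cot}, $|\eta|\le8$.

The function $\eta$ is smooth on $[0,\pi]\times\R$. Indeed, the leaf through $(s,\psi)$, rescaled to $t\in[0,1]$, solves
$$Y''(t)=-s^2f(st,Y),\qquad Y(0)=0,\quad Y(1)=\psi.$$
By the implicit function theorem, $Y$ depends smoothly on $(s,\psi)$ up to $s=0$. Hence $sp_0=Y'(1)=\psi-s^2\int_0^1tf(st,Y)\dd t$, so $p_0-\psi/s$ is smooth up to $s=0$. In the same way, $p_0-\psi/(s-\pi)$ is smooth up to $s=\pi$.

Now let $\psi$ be a solution with $\psi(0)\neq0$, and put $\Delta=\psi'-p_0(s,\psi)$. This function has no zero in $(0,\pi)$, and \eqref{burg} gives $\Delta'=-\Delta\,\partial_\psi p_0$. Thus $(\log|\Delta\sin s|)'=\eta(s,\psi(s))$. The limits of $\Delta\sin s$ at $0$ and at $\pi$ are $-\psi(0)$ and $\psi(\pi)$, and they coincide by (a). Consequently
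\begin{equation}\label{zero}
\int_0^\pi\eta(s,\psi(s))\,\dd s=0.
\end{equation}
By continuity, \eqref{zero} holds for every solution.

\underline{Step 3}: \textit{$\eta$ does not depend on $\psi$.} On $[0,\pi]\times\R^2$, with coordinates $(s,\psi,p)$, consider the vector field
\begin{equation}\label{V}
V=\partial_s+p\,\partial_\psi-f(s,\psi)\,\partial_p.
\end{equation}
Its flow preserves $\dd\psi\,\dd p$. We label its trajectories by their initial points $z\in\R^2$. For functions vanishing at $s=0$ and $s=\pi$, let
$$q_z(\zeta_1,\zeta_2)=\int_0^\pi(\zeta_1'\zeta_2'-Q\zeta_1\zeta_2)\,\dd s$$
along the trajectory $z$, and $q_z(\zeta)=q_z(\zeta,\zeta)$. By Step 1, this form is nonnegative.

Let $u$ be the smooth solution of $Vu=\eta$ with $u=0$ at $s=0$. By \eqref{zero}, $u=0$ at $s=\pi$ as well. Differentiating the equation in $p$ and in $\psi$ gives $Vu_p=-u_\psi$ and $Vu_\psi=\eta_\psi+Qu_p$. Hence $V^2u_p+Qu_p=-\eta_\psi$. Since $u_p$ vanishes at both ends,
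\begin{equation}\label{weak}
q_z(u_p,\zeta)=\int_0^\pi\eta_\psi\zeta\,\dd s\qquad\text{for all }\zeta\in H^1_0(0,\pi).
\end{equation}

Given $\chi_0\in C_0^\infty(\R^2)$, let $\chi$ solve $V\chi=0$ with $\chi=\chi_0$ at $s=0$. It has compact support. The same differentiation shows that $\chi_p$ solves \eqref{hill} along each trajectory, with initial data $(\partial_p\chi_0,-\partial_\psi\chi_0)$. An integration by parts and \eqref{gron} then give
\begin{equation}\label{test}
q_z(u\chi_p)=\int_0^\pi\chi_p^2(Vu)^2\dd s=\int_0^\pi\chi_p^2\eta^2\dd s\le C_1|\nabla\chi_0(z)|^2,
\end{equation}
where $C_1=64\pi C_0^2$. We now use \eqref{weak} twice and integrate by parts in $p$, noting that $\eta_\psi$ does not depend on $p$:
\begin{align*}
\int_{\R^2}\chi_0^2\,q_z(u_p)\,\dd z&=\iiint\chi^2\eta_\psi u_p\,\dd p\,\dd\psi\,\dd s
=-2\iiint\chi\,\eta_\psi\,u\chi_p\,\dd p\,\dd\psi\,\dd s\\
&=-2\int_{\R^2}\chi_0\,q_z(u_p,u\chi_p)\,\dd z.
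\end{align*}
The Cauchy-Schwarz inequality and \eqref{test} imply
$$\int_{\R^2}\chi_0^2\,q_z(u_p)\,\dd z\le4C_1\int_{\R^2}|\nabla\chi_0|^2\dd z.$$
In the plane, logarithmic cut-offs equal to $1$ on a given disc have arbitrarily small Dirichlet integral. Hence $q_z(u_p)=0$ for all $z$. As $q_z$ is nonnegative, $q_z(u_p,\cdot)=0$, and \eqref{weak} gives $\eta_\psi\equiv0$.

It follows that $p_0=m(s)\psi$ for some function $m$. By \eqref{burg}, $f=-(m'+m^2)\psi$ for $0<s<\pi$. Linearity for all $s$ follows from continuity and the identity $f(s+\pi,-\psi)=-f(s,\psi)$, a consequence of (a). \hfill$\square$\\

\noindent{\bf Proof of Theorem \ref{T1}.} By Proposition \ref{P}, Minkowski planes support \BPV. The same proposition, or a passage to the universal cover, reduces the other assertions to the following claim: \textit{a complete, simply connected, reversible Finsler surface with zero flag and $S$-curvatures is a Minkowski plane.} Such a surface is diffeomorphic to $\R^2$. We orient it and denote by $\varpi$ the area form of $\dd V_F$.

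\underline{Step 1}: \textit{a frame on the unit circle bundle $SM$.} Parametrize each unit circle by $y(s)$ so that $\varpi(y,y')=1$, and let $V$ be the corresponding vertical vector field. The unit disc has area $\pi$ and is symmetric, so $y(s+\pi)=-y(s)$. Moreover $y''=-Qy$, where $Q>0$ by strong convexity.

Let $X$ be the geodesic vector field, and let $V_0$ and $H_0$ be the vertical and horizontal lifts of the positive $g_y$-unit normal to $y$. The structure equations of a Finsler surface \cite[Chapter 4]{BCS} give $[V_0,X]=H_0$ and $[X,H_0]=KV_0$, where the flag curvature $K$ is now zero. The area form of $g_y$ is $e^\tau\varpi$, so $V=e^\tau V_0$. Put $H=e^\tau H_0$. Since $X\tau=S=0$, we obtain $[V,X]=H$ and $[X,H]=0$.

The fields $X$, $H$ and $[V,H]$ project to $y$, $y'$ and $y''$. Hence $[H,V]=QX+\gamma V$ for some function $\gamma$. By the Jacobi identity, $0=[X,[H,V]]=(XQ)X+(X\gamma)V-\gamma H$, so $\gamma=0$. To summarize,
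\begin{equation}\label{br}
[V,X]=H,\qquad[X,H]=0,\qquad[H,V]=QX.
\end{equation}

The fields $V$ and $X$ are complete, and so is $H$. Indeed, write $\xi\in T_xM$ as $\xi=\lambda y+\kappa y'$. Then $\lambda=\dd F_y(\xi)$, so $|\lambda|\le F(\xi)$. The unit disc has area $\pi$ in the coordinates $(\lambda,\kappa)$ and lies in $\{|\lambda|\le1\}$, so its closure contains a point with $|\kappa|\geq\pi/4$. The triangle inequality gives $F(y')\le8/\pi$. Thus the orbits of $H$ project to curves of bounded speed.

\underline{Step 2}: \textit{the Newton equation.} By \eqref{br}, the $1$-form equal to $1$ on $V$ and to $0$ on $X,H$ is closed. On the universal cover of $SM$ it is the differential of a function $s$, which we normalize to vanish at a point $y_0$. As $Vs=1$, each level set of $s$ projects diffeomorphically onto $M$. On such a level set, the complete commuting fields $X,H$ generate a transitive, locally free action of $\R^2$. This action is free because $M$ is simply connected. Therefore
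$$(s,\psi,p)\mapsto e^{\psi H}e^{-pX}e^{sV}y_0$$
is a global coordinate system on the cover, in which $H=\partial_\psi$ and $X=-\partial_p$.

Write $V=\partial_s+v_1\partial_\psi+v_2\partial_p$, where $v_1=v_2=0$ on $\{\psi=p=0\}$. By \eqref{br},
$$\partial_pv_1=1,\qquad\partial_\psi v_1=0,\qquad\partial_pv_2=0,\qquad\partial_\psi v_2=-Q.$$
Hence $V$ has the form \eqref{V}, with $f(s,0)=0$ and $\partial_\psi f=Q>0$. The points $x\in M$ correspond to the orbits of $V$, that is, to the solutions $\psi_x$ of $\psi''+f(s,\psi)=0$.

\underline{Step 3}: \textit{conclusion.} The map $e^{\pi V}$ covers $y\mapsto-y$. It preserves $V$ and, by reversibility, it reverses $X$, hence also $H$. So it sends $(s,\psi,p)$ to $(s+\pi,-\psi,-p)$. This is assumption (a) of Proposition \ref{newton}.

A vector $\xi=\lambda y(s)+\kappa y'(s)\in T_xM$ lifts to the level set of $s$ as $\kappa\partial_\psi-\lambda\partial_p$. The derivative $\phi_\xi$ of $x\mapsto\psi_x$ in the direction $\xi$ therefore satisfies
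$$\phi_\xi(s)=\varpi(y(s),\xi),\qquad\phi_\xi'(s)=-\dd F_{y(s)}(\xi).$$
The first formula shows that $\phi_\xi$ vanishes exactly when $y(s)$ is parallel to $\xi$, which gives assumption (b). The second shows that $F(x,\xi)=\max_s|\phi_\xi'(s)|$.

By Proposition \ref{newton}, the Newton equation is linear. Thus $x\mapsto\psi_x$ is a diffeomorphism of $M$ onto a two-dimensional vector space, and it carries $F$ to the norm $\phi\mapsto\max|\phi'|$, which does not depend on the base point. \hfill$\square$

\begin{remark}\rm
The dimension enters in two places. The leaves in Step 2 of Proposition \ref{newton} correspond to the points of a single geodesic, which is a hypersurface only for $n=2$. Step 3 uses the parabolicity of the plane. We have no substitute for either fact when $n\geq3$.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{s5}

The construction was suggested by the method of holomorphic discs of LeBrun and Mason \cite{LM}, but the verification is elementary. Put
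$$w(x,v)=(1+|x|^2)\varrho(x,v),\qquad P_x(v)=v+\varepsilon\varrho(x,v)Ax.$$

\underline{Step 1}: \textit{$F$ is a Finsler metric satisfying} (i). The function $\varrho(x,\cdot)$ is a Euclidean norm, and $\varrho(x,b)\le|b|/\sqrt{1+|x|^2}$. Hence $P_x-{\rm id}$ is $\varepsilon$-Lipschitz, $P_x$ is a positively homogeneous diffeomorphism of $\R^n\setminus\{0\}$, and $F(x,y)=|P_x^{-1}(y)|$ is smooth for $y\ne0$. The differential $P'=I+\varepsilon Ax\otimes\dd_v\varrho$ of $P_x$ satisfies
$$P'Ax=\kappa Ax,\qquad\det P'=\kappa,\qquad\text{where }\ \kappa=1+\varepsilon\frac{\langle v,Ax\rangle}w.$$
If $x^\perp$ is the component of $x$ orthogonal to $v$, then $w^2=|v|^2(1+|x^\perp|^2)$ and $\langle v,Ax\rangle=\langle v,Ax^\perp\rangle$. So $|\langle v,Ax\rangle|\le w$ and $\kappa\geq1-\varepsilon$.

Differentiating $\mathcal L(x,P_x(v))=|v|^2/2$ once in $v$ gives $\dd_y\mathcal L(Ax)=\langle v,Ax\rangle/\kappa$. Differentiating twice gives
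$$g(P'b,P'b)=|b|^2-\frac{\varepsilon\langle v,Ax\rangle}\kappa\,\dd_v^2\varrho(b,b).$$
Since $0\le\dd_v^2\varrho(b,b)\le\varrho(x,b)^2/\varrho(x,v)\le|b|^2/w$, we conclude that
$$\frac{1-2\varepsilon}{(1-\varepsilon)(1+\varepsilon)^2}|\xi|^2\le g(\xi,\xi)\le\frac{|\xi|^2}{(1-\varepsilon)^3}\qquad\text{for all }\xi\in\R^n.$$
Thus $F$ is a complete Finsler metric. Its unit ball at $x$ has Lebesgue measure $\int_{|v|<1}\kappa\,\dd v=\omega_n$, because $\kappa-1$ is odd in $v$. This proves (i).

\underline{Step 2}: \textit{a spray with explicit solutions.} Consider the system
$$\dot c=P_c(\tilde v),\qquad\dot{\tilde v}=\varepsilon\varrho(c,\tilde v)A\tilde v,\qquad\tilde v\neq0.$$
In the variables $(c,\dot c)$ it is a spray, $\ddot c+2G(c,\dot c)=0$. Given a line $x(t)=x+tv$, the polynomial $1+|x(t)|^2$ has the root $\zeta=(-\langle x,v\rangle+iw)/|v|^2$ in the upper half-plane. Put $\vartheta(t)=\varepsilon\arg(t-\zeta)$, with $\arg\in(-\pi,0)$. Then $\dot\vartheta=\varepsilon\varrho(x(t),v)$. Since $\varrho$ is rotation invariant,
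$$c(t)=e^{\vartheta(t)A}x(t),\qquad\tilde v(t)=e^{\vartheta(t)A}v$$
solve the system, and $F(c,\dot c)=|v|$. Rotating $(x,v)$ by a constant angle leaves $\zeta$ unchanged, so all solutions arise in this way.

\underline{Step 3}: \textit{its Jacobi fields.} Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\mathbb C^n$, and put $\Lambda(\xi)=\langle x(\zeta),\xi\rangle/\langle x(\zeta),v\rangle$; the denominator equals $iw$. Vary $(x,v)$ in the direction $(a,b)$. From $1+\langle x(\zeta),x(\zeta)\rangle=0$ we get $\delta\zeta=-\Lambda(a+\zeta b)$, whence
$$\delta\vartheta=\varepsilon\,{\rm Im}\frac{\Lambda(a+\zeta b)}{t-\zeta}=\varepsilon\,{\rm Im}\frac{\Lambda(a+tb)}{t-\zeta}-\varepsilon\,{\rm Im}\,\Lambda(b).$$
The corresponding variation of $c$ is therefore
$$E(t)(a+tb)-\varepsilon\,{\rm Im}\,\Lambda(b)\,Ac(t),\qquad\text{where}\quad
E(t)\xi=e^{\vartheta A}\Big(\xi+\varepsilon\,{\rm Im}\frac{\Lambda(\xi)}{t-\zeta}\,Ax(t)\Big).$$
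The field $Ac$ is itself a Jacobi field, as the rotations $e^{sA}$ preserve the system. Hence both $E(t)\xi$ and $tE(t)\xi$ are Jacobi fields for every $\xi\in\R^n$.

By skew-symmetry, $\Lambda(Ax(\zeta))=0$, so $\Lambda(Ax(t))=(t-\zeta)\Lambda(Av)$. Consequently
$$\det E(t)=1+\varepsilon\,{\rm Im}\,\Lambda(Av)=\kappa(x,v)$$
is a positive constant. If $Y$ and $tY$ both solve \eqref{jac}, then $\mathcal DY=0$ and $RY=0$. We conclude that
\begin{equation}\label{concl}
\dot E=-NE,\qquad R=0,\qquad{\rm tr}\,N=-\frac{\dd}{\dd t}\log\det E=0.
\end{equation}

\underline{Step 4}: \textit{proof of} (ii). Variations with $b=0$ do not change $F(c,\dot c)=|v|$. By the first relation in \eqref{concl}, this means that $\mathcal L_{x^k}=N^j_k\mathcal L_{y^j}$. Contracting with $y^k$ gives $y^k\mathcal L_{x^k}=2G^j\mathcal L_{y^j}$, and differentiating in $y^l$ gives \eqref{spray}. So $G$ is the geodesic spray of $F$. Now \eqref{concl} and $\sigma_F=1$ show that the flag and $S$-curvatures vanish. Proposition \ref{P} yields \BPV\ for every $\alpha$.

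\underline{Step 5}: \textit{proof of} (iii). The norm $F(0,\cdot)$ is Euclidean. On the other hand, if $Ax\neq0$, then
$$F(x,\pm Ax)=\frac{|Ax|}{1\pm\varepsilon\varrho(x,Ax)},$$
so $F(x,\cdot)$ is not reversible. All tangent norms of a Berwald space are linearly isometric \cite[Chapter 10]{BCS}. Hence $F$ is not Berwald. \hfill$\square$

\section{Proof of Theorem \ref{T3}}\label{s6}

Below, $C$ denotes constants depending only on $n$, and $d=d_F(x_0,\cdot)$. The additional ingredient beyond \cite{KMM} is the following estimate, a form of the Calabi-Yau argument for linear volume growth. For every $r>0$ and every compactly supported Lipschitz function $v\geq0$,
\begin{equation}\label{CY}
\int_{B_{x_0}(r)}v\,\dd V_F\le2r\int_MF_*(Dv)\,\dd V_F.
\end{equation}
To prove it, we may assume that $v$ is smooth and supported in $B_{x_0}(L)$. As $M$ is noncompact, we can use polar coordinates around a point at distance $T>L$ from $x_0$. A minimizing radial geodesic $\gamma(t)$ meets $B_{x_0}(r)$ only for $|t-T|<r$. For such $t$, \eqref{BG} gives
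$$v(\gamma(t))\,\hat\sigma(t)\le\Big(\frac{T+r}{T-L}\Big)^{n-1}\int_0^\infty F_*(Dv)(\gamma(s))\,\hat\sigma(s)\,\dd s.$$
Integrating in $t$ and over the directions, and letting $T\to\infty$, we obtain \eqref{CY}.

We now use Maz'ya's truncation method \cite{Mz}. By reversibility we may replace $u$ by $|u|$. For $k\in\mathbb Z$, put $E_k=\{u>2^k\}$, $v_k=\min\{(2^{-k}u-1)_+,1\}$, and
$$p_k=\int_MF_*(Dv_k)\,\dd V_F,\qquad e_k=\int_{E_k\setminus E_{k+1}}F_*(Du)^2\dd V_F,\qquad a_k=4^kp_k^{\frac{n-2}{n-1}}.$$
The sum $\sum a_k$ is finite, since $p_k=O(2^{-k})$ and $p_k=0$ for large $k$.

As $v_k=1$ on $E_{k+1}$, relations \eqref{BG} and \eqref{CY} give
$$\int_{E_{k+1}}\frac{\dd V_F}{d^2}=\int_0^\infty\frac{2\Vol(E_{k+1}\cap B_{x_0}(r))}{r^3}\dd r\le\int_0^\infty\frac{2\min\{\omega_nr^n,2rp_k\}}{r^3}\dd r=Cp_k^{\frac{n-2}{n-1}}.$$
Thus $\int u^2d^{-2}\dd V_F\le C\sum a_k$. Next, the Cauchy-Schwarz inequality and \eqref{sob}, applied to $v_{k-1}$, give
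$$p_k^2\le4^{-k}e_k\Vol(E_k)\le C\,4^{-k}e_k\,\theta^{-\frac1{n-1}}p_{k-1}^{\frac n{n-1}}.$$
With $\beta=\frac n{2(n-1)}<1$, this reads
$$a_k\le C\big(\theta^{-\frac1{n-1}}e_k\big)^{1-\beta}a_{k-1}^\beta.$$
By H\"older's inequality, $\sum a_k\le C\theta^{-1/(n-1)}\sum e_k$. This proves the theorem for $\mu=\mu_*$, with a suitable $c_n$. The case $\mu=0$ follows from \eqref{PS} and the Euclidean Faber-Krahn inequality. The remaining cases are convex combinations of these two.

It remains to show that the exponent is optimal. For $0<\delta<\frac14$, let $\varphi$ be a smooth concave function on $[0,\infty)$ with $\varphi(t)=t$ for $t\le\frac12$ and $\varphi(t)=1+\delta t$ for $t\geq2$. The metric $\dd t^2+\varphi(t)^2g_{\mathbb S^{n-1}}$ on $\R^n$ is complete, has nonnegative sectional curvature, and has $\theta=\delta^{n-1}$. Let $x_0$ be its pole and $u=(1-\delta t)_+$. Since $\varphi\le2$ on the support of $u$, the Dirichlet integral of $u$ is at most $C\delta$, whereas $\int u^2d^{-2}\geq1/C$. So the Hardy constant of this manifold is at most $C\theta^{1/(n-1)}$. \hfill$\square$

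\end{document}
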